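# Minimal Perfect Hashing Is Optimal for Value-Dynamic Retrieval up to an Exponentially Small Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A value-dynamic retrieval structure stores updatable $b$-bit values for a fixed set of $n$ keys. Write its optimal space as $nb+(\log e-\delta_b)n\pm o(n)$ bits. The best known bounds were $\Omega(2^{-b})\le\delta_b\le O(\sqrt{(\log b)/b})$. We prove that $\delta_b=2^{-\Theta(b)}$. Our lower bound holds for every universe size and has additive error only $O(\log n)$. In particular, for polynomial universes of size at least $n^2$, minimal perfect hashing is optimal to within $O(\log n)$ bits once $b$ exceeds a constant multiple of $\log n$.

## 1. Introduction

A *value-dynamic retrieval structure* is built on a set $S\subseteq[U]$ of $n$ keys and a function $f:S\to[2^b]$. It supports queries and updates of $f(x)$ for $x\in S$. Nothing is required of operations on keys outside $S$. Its *redundancy* is its space in bits minus $nb$.

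### Previous results

An array indexed by a minimal perfect hash function has redundancy $n\log e+O(\log n+\log\log U)$ [Meh82, FK84].

Kuszmaul and Walzer [KW24] proved that redundancy $\Omega(n)$ is necessary. They also showed that a slightly larger array improves on minimal perfect hashing by $\Omega(n2^{-b})$ bits.

The best previous lower bound is due to Hu, Kuszmaul, Liang and Zhou [HKLZ26]. For $U=\omega(n)$ and $b\ge 2$, they showed that the redundancy is at least
$$n\log e-O\Big(n\sqrt{(\log b)/b}\Big)-o(n).$$
This is $n\log e-o(n)$ when $b=\omega(1)$. The saving $\delta_b$ per key over minimal perfect hashing was thus known to lie between $\Omega(2^{-b})$ and $O(\sqrt{(\log b)/b})$. They left its rate of decay open.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all $U\ge n\ge2$ and $b\ge1$, every value-dynamic retrieval structure uses at least
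$$nb+\log\binom Un-n\log\frac Un-C\big(n2^{-cb}+\log n\big)$$
bits. In particular, its redundancy is at least
$$n\log e-O\big(n2^{-cb}+n^2/U+\log n\big).$$
This also holds for randomized structures with free random bits whose construction succeeds with probability at least $1/2$.

**Corollary 2.**

1. Fix $b$, and let $n\to\infty$ with $U=\omega(n)$ and $\log\log U=o(n)$. The optimal redundancy lies between $(\log e-O(2^{-cb}))n-o(n)$ and $(\log e-\Omega(2^{-b}))n+o(n)$. Hence $\delta_b=2^{-\Theta(b)}$.
2. If $n^2\le U\le2^{\mathrm{poly}(n)}$ and $b\ge(\log n)/c$, the optimal space is $nb+n\log e\pm O(\log n)$ bits. This statement fails if $b\le(1-\varepsilon)\log n$ for a fixed $\varepsilon>0$.

For $b=\Theta(\log n)$, the previous lower bound left a gap of order $n\sqrt{\log\log n/\log n}$ bits. Our constant $c$ is small and we do not optimize it. Whether $\delta_b=\Theta(2^{-b})$ remains open.

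### Method

We start from the dichotomy of [HKLZ26]: either keys outside $S$ can hold extra values, or the memory state reveals much about $S$. Their proof collects one of these two savings. We collect **both from the same state**.

Roughly, we find a state that holds $\Omega(s)$ extra values and still reveals $n\log e-O(s\log(U/s))$ bits about $S$. The extra values are worth $\Omega(sb)$ bits. This outweighs the loss unless $s/U$ is exponentially small in $b$, and we are free to shrink the universe first.

The difficulty is that writing extra values is illegal, so the resulting state need not be a correct structure for $S$. We therefore maintain a weaker property: a random constant fraction of $S$ still behaves correctly with probability at least $e^{-s}$. The main work is a counting theorem for sets that have this property and cannot be extended (Theorem 4).

That theorem is a robust analogue, for arbitrary simplicial complexes, of Nielsen's result [Nie02] that a graph on $U$ vertices has at most $(U/n)^n$ maximal independent sets of size $n$. Its proof borrows two ideas. Revealing keys in random order is used in [Rad97] and [HKLZ26]. Studying a random subset conditioned on being independent is used in the container lemma of Campos and Samotij [CS24]. We prove everything we need beyond standard facts of probability and information theory.

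## 2. Preliminaries

### Notation

Put $q=2^b$. We write $\log$ for the binary logarithm. Entropy, mutual information and KL divergence are in nats.

We write $A+x=A\cup\{x\}$ and $(n)_k=n!/(n-k)!$. The random set $S^{(p)}$ contains each element of $S$ independently with probability $p$. A *complex* is a family of sets closed under taking subsets. For $m:[U]\to[0,1]$, put
$$m(A)=\sum_{y\in A}m(y),\qquad \Psi(m)=\sum_y m(y)\ln\frac1{m(y)}.$$
For $s\ge1$, put $\Lambda(s)=\ln(e+U/s)$, so that $\Lambda(s)\ge 1$ and $Ue^{-\Lambda(s)}\le s$. All constants hidden by $O(\cdot)$ in the proofs are absolute.

We use two standard facts.

**(F1)** For every fixed distribution $\lambda$, we have $I(X;Y)\le\mathbb E\,\mathrm{KL}(\mathrm{law}(X\mid Y)\,\|\,\lambda)$.

**(F2)** A random set $X\subseteq[U]$ has $H(X)\le\Lambda(s)\,\mathbb E|X|+s$. To see this, compare with the distribution proportional to $e^{-\Lambda(s)|X|}$. In particular, $[U]$ has $e^{O(s\Lambda(s))}$ subsets of size $O(s)$.

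### The model

We use the model of [HKLZ26]. A deterministic $M$-bit structure has at most $2^M$ states. Queries and updates are functions of the state and their arguments. We extend them arbitrarily to illegal arguments. Running time is unrestricted.

A set $A\subseteq[U]$ is *consistent* on a state $D$ if the following holds after every finite sequence of updates to keys of $A$, starting from $D$. Each $x\in A$ is answered with the last value written to it, or with its answer on $D$ if it was never written. This is the "internal consistency" of [HKLZ26]. The consistent sets form a complex $\mathcal K_D$.

The construction *succeeds* on $(S,f)$ if it produces a state $D$ that answers $f$ on $S$ and has $S\in\mathcal K_D$. A randomized structure is a distribution over deterministic ones that succeeds on each input with probability at least $1/2$.

**Observation 3.** Let $D'$ arise from $D$ by updates to keys of $Y$. If $Y\cup A\in\mathcal K_D$, then $A\in\mathcal K_{D'}$, and $D$ and $D'$ give the same answers on $A\setminus Y$.

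*Proof.* The updates leading to $D'$, followed by any updates on $A$, form an update sequence on $Y\cup A$. ∎

## 3. Reduction to a counting theorem

Fix $\gamma=1/40$ and $a=12/\gamma=480$. Given a complex $\mathcal K$ on $[U]$ and an $n$-set $S$, define
$$P_p(Z)=\Pr\big[Z\cup S^{(p)}\in\mathcal K\big]\qquad(Z\subseteq[U]).$$
This is nonincreasing in both $Z$ and $p$. For an integer $s\ge1$, we make three definitions.

- $S$ is **$s$-admissible** if $P_{2\gamma}(\varnothing)\ge e^{-s}$.
- An **$s$-extension** of $S$ is a set $Y\subseteq[U]\setminus S$ of size $as$ such that $P_{2\gamma}(Y)\ge e^{-3as}$, and $Y+x\in\mathcal K$ for all but at most $as/4$ keys $x\in S$.
- $S$ is **$s$-maximal** if it is $s$-admissible and has no $s$-extension.

**Theorem 4.** For every complex on $[U]$ and every integer $s\ge1$, the number of $s$-maximal $n$-sets is at most $(U/n)^n\,e^{O(s\Lambda(s))}$.

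We prove this in Sections 4 and 5. First we deduce Theorem 1. Let
$$\mu(U)=\ln\binom Un-n\ln\frac Un=\ln\frac{n^n}{n!}+\sum_{j=0}^{n-1}\ln\Big(1-\frac jU\Big).$$
Then $0\le\mu(U)\le n$ and $\mu(U)=n-O(n^2/U+\log n)$.

**Proposition 5.** There is an absolute constant $C_1\ge1$ with the following property. Suppose a deterministic $M$-bit structure succeeds on at least half of all inputs. If an integer $s_0\ge1$ satisfies $\ln q\ge C_1\Lambda(s_0)$, then
$$M\ln2\ge n\ln q+\mu(U)-C_1s_0\Lambda(s_0).$$

*Proof.* Let $s_i=(3a)^is_0$. Choose $(S,f)$ uniformly, together with independent uniform words $w_i\in[q]^{s_i/3}$ for $i\ge1$. If the construction succeeds, let $D_0$ be its output. Then $S$ is $s_0$-admissible for $\mathcal K_{D_0}$, and we run the following process.

Suppose $S$ is $s_i$-admissible for $\mathcal K_{D_i}$. If it is $s_i$-maximal, *stop at $i$*. Otherwise let $Y_{i+1}$ be its first $s_i$-extension in a fixed order. This set has size $as_i=s_{i+1}/3$. Write $w_{i+1}$ to its keys in increasing order, obtaining $D_{i+1}$.

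The definition of an extension and Observation 3 give three facts.

- $S$ is $s_{i+1}$-admissible for $\mathcal K_{D_{i+1}}$.
- $D_{i+1}$ answers $w_{i+1}$ on $Y_{i+1}$, because $P_{2\gamma}(Y_{i+1})>0$ implies $Y_{i+1}\in\mathcal K_{D_i}$.
- $D_i$ and $D_{i+1}$ disagree on at most $s_{i+1}/12$ keys of $S$.

Consequently $D_i$ disagrees with $f$ on at most $(s_1+\dots+s_i)/12\le s_i/6$ keys.

The process stops, since an extension has at most $U$ keys. So for some $i\ge0$, the probability that the construction succeeds and the process stops at $i$ is at least $2^{-i-2}$. Fix all words $w_j$ with $j\neq i$ so that this remains true.

**Case $i=0$.** An input that stops at $0$ is determined by $D_0$ and by the set $S$, which is $s_0$-maximal for $\mathcal K_{D_0}$. Theorem 4 gives
$$\tfrac14\binom Unq^n\le2^M(U/n)^ne^{O(s_0\Lambda(s_0))},$$
which is the claim.

**Case $i\ge1$.** A triple $(S,f,w_i)$ that stops at $i$ is determined by:

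- the state $D_i$;
- the set $S$, which is $s_i$-maximal for $\mathcal K_{D_i}$;
- the keys of $S$ on which $D_i$ disagrees with $f$, and their values under $f$.

Indeed, these data give $f$. We can then rerun the process to find $Y_i$, which does not depend on $w_i$, and read $w_i$ from $D_i$. By Theorem 4 and (F2),
$$2^{-i-2}\binom Unq^{\,n+s_i/3}\le2^M(U/n)^n\,e^{O(s_i\Lambda(s_i))}\,q^{s_i/6}.$$
Since $i\le s_i$ and $\Lambda(s_i)\le\Lambda(s_0)$, we obtain
$$M\ln2\ge n\ln q+\mu(U)+s_i\Big(\tfrac16\ln q-O(\Lambda(s_0))\Big).$$
The last term is nonnegative if $C_1$ is large enough. ∎

*Proof of Theorem 1.* Let $c=1/(8C_1)$. If $\ln q<6C_1$, then $q^{-c}\ge e^{-3/4}$, and the theorem follows from the trivial bound $M\ge nb-1$. So assume $\ln q\ge6C_1$, and set
$$g=\min\{n,\lceil q^{2c}\rceil\},\qquad U'=\min\{U,2gn\},\qquad s_0=\lceil n/g\rceil.$$
Restrict the structure to the universe $[U']$. Then fix its random bits so that it succeeds on at least half of the inputs from that universe. With $\Lambda$ computed for $U'$,
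$$\Lambda(s_0)\le\ln(5g^2)\le4c\ln q+3\le(\ln q)/C_1,$$
so Proposition 5 applies. The formula for $\mu$ gives $\mu(U)-\mu(U')\le n/g$. Hence
$$M\ln2\ge n\ln q+\mu(U)-O\big((n/g)\ln(2g)\big).$$
The error is $O(\log n)$ if $g=n$. Otherwise it is $O(n/\sqrt g)=O(nq^{-c})$. ∎

## 4. Two lemmas

The first lemma bounds the entropy of a random set in terms of how quickly an observer can rule out keys.

**Lemma 6.** Let $T$ be a random $r$-subset of $[U]$, and let $m(y)=\Pr[y\in T]$. Ignore keys with $m(y)=0$. Given $T$, let its keys *arrive* at independent exponential times $t=(t_x)_{x\in T}$ of mean $1$.

Let $\Gamma$ be a finite-valued random variable, arbitrarily correlated with $(T,t)$, that determines a set $W\subseteq[U]$. An observer may *discard* keys outside $W$. Its decisions up to time $u$ depend only on $\Gamma$ and on the arrivals up to time $u$. Assume that no key of $T$ is discarded before it arrives. For $y\notin W$, let $\tau_y$ be the first time at which $y$ arrives or is discarded. Then
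$$H(T)\le\Psi(m)+I(\Gamma;T,t)+\mathbb E\sum_{x\in T\cap W}t_x+\mathbb E\sum_{y\notin W}m(y)(\tau_y-1).$$
In particular, taking $\Gamma$ constant and $W=[U]$ gives $H(T)\le\Psi(m)+r$.

*Proof.* Use counting measure for sets and Lebesgue measure for times. An exponential variable of mean $1$ has differential entropy $1$. So the conditional entropy of $(T,t)$ given $\Gamma$ is $H(T)+r-I(\Gamma;T,t)$.

Given $\Gamma$, define a comparison arrival process, on which the observer's rule is also run. At time $u$, a key $y$ that has not yet arrived has arrival rate

- $m(y)e^{-u}$, if $y\in W$;
- $m(y)$, if $y\notin W$ and $y$ has not been discarded;
- $0$, otherwise.

The density of an outcome of this process is the product of the rates of the arriving keys at their arrival times, multiplied by $\exp(-\int_0^\infty\text{total rate})$. At the true outcome $(T,t)$, the negative logarithm of this density is therefore at most
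$$\sum_{x\in T}\ln\frac1{m(x)}+\sum_{x\in T\cap W}t_x+m(W)+\sum_{y\notin W}m(y)\tau_y .$$
The first sum has expectation $\Psi(m)$. Entropy is at most cross-entropy. Taking expectations and subtracting $r=m(W)+\sum_{y\notin W}m(y)$ gives the claim. ∎

The second lemma describes a random subset conditioned to lie in a complex. Part (b) extracts such a subset from an unconditioned sample using little advice.

**Lemma 7.** Let $\mathcal E$ be a complex on $S\subseteq[U]$, and let $0<p<\rho<1$. Suppose $\Pr[S^{(p)}\in\mathcal E]\ge e^{-L}$. Let $B$ have the law of $S^{(p)}$ conditioned on lying in $\mathcal E$.

**(a)** $\displaystyle\sum_{x\in S}\Pr[B+x\notin\mathcal E]^2\le L/(2p^2)$.

**(b)** Given a sample $S'\sim S^{(\rho)}$, one can generate a random *mask* $\Xi\subseteq[U]$ such that $S'\cap\Xi$ has the law of $B$, and
$$\mathbb E\,\mathrm{KL}\big(\mathrm{law}(\Xi\mid S')\,\big\|\,[U]^{(p/\rho)}\big)\le\frac L{2p(\rho-p)}.$$

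*Proof.* The KL divergence of $B$ from the product distribution $S^{(p)}$ is at most $L$.

(a) Superadditivity of divergence from a product distribution, together with Pinsker's inequality, gives $2\sum_x(p-\Pr[x\in B])^2\le L$. Since $\mathcal E$ is closed under subsets,
$$\Pr[x\in B]=p\,\frac{\Pr[S^{(p)}+x\in\mathcal E]}{\Pr[S^{(p)}\in\mathcal E]}=p\,\Pr[B+x\in\mathcal E].$$
Substituting proves (a).

(b) List $S$ as $z_1,z_2,\dots$, and let $p_i=\Pr[z_i\in B\mid B\cap\{z_1,\dots,z_{i-1}\}]$. Closure under subsets gives $p_i\le p$. The chain rule and Pinsker's inequality give $2\sum_i\mathbb E(p-p_i)^2\le L$.

For $i=1,2,\dots$, put $z_i$ in $\Xi$ with probability $p_i/\rho$, where $p_i$ is evaluated at $S'\cap\Xi\cap\{z_1,\dots,z_{i-1}\}$. Put each key outside $S$ in $\Xi$ independently with probability $p/\rho$.

Given the earlier choices, $z_i$ lies in $S'\cap\Xi$ with probability $p_i$. So $S'\cap\Xi$ has the law of $B$. The divergence of Bernoulli$(u)$ from Bernoulli$(v)$ is at most $(u-v)^2/(v(1-v))$. By the chain rule, the expected divergence of the mask is at most $\sum_i\mathbb E(p-p_i)^2/(p(\rho-p))$. ∎

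## 5. Proof of Theorem 4

Write $\Lambda=\Lambda(s)$. If $s>n/1000$, the theorem follows from $\binom Un\le(eU/n)^n$. So assume $s\le n/1000$, and assume that $s$-maximal sets exist. Let $S$ be uniformly distributed over them. We must show
$$H(S)\le n\ln(U/n)+O(s\Lambda).$$

We reveal a short prefix of $S$ and then the rest. Certain *free* keys make the prefix more expensive to reveal (Step 4). The same keys make the rest cheaper (Step 5). On average over the prefix length, the saving exceeds the cost.

### Step 1. Choosing a prefix

Let $\ell=\lfloor\gamma n/2\rfloor$, so that $n/100\le\ell\le n/80$. Fix $S$, and let $A$ be a uniform $\ell$-subset of $S$.

The union of two independent copies of $S^{(\gamma)}$ has density at most $2\gamma$. By a Chernoff bound, the first copy has fewer than $\ell$ elements with probability at most $e^{-\gamma n/8}$. Otherwise we can pass to a uniform $\ell$-subset of it. Hence
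$$\mathbb E_A P_\gamma(A)\ge P_{2\gamma}(\varnothing)-e^{-\gamma n/8}\ge e^{-s}/2.$$
Since $e^{-s}/4\ge e^{-3s}$, at least an $e^{-3s}$ fraction of the sets $A$ satisfy $P_\gamma(A)\ge e^{-3s}$.

Choose such a set uniformly and order it uniformly, as $\mathbf x=(x_1,\dots,x_\ell)$. Put
$$A_k=\{x_1,\dots,x_k\},\qquad T_k=S\setminus A_k.$$
Given $S$, each value of $(x_1,\dots,x_k)$ has probability at most $e^{3s}/(n)_k$. Thus
$$H(x_1,\dots,x_k\mid S)\ge\ln(n)_k-3s\qquad(0\le k\le\ell).\tag{1}$$

Let $R=\{x\in S:A_\ell+x\notin\mathcal K\}$. Since $e^{-3s}\le P_\gamma(A_\ell)\le(1-\gamma)^{|R|}$, we have $|R|\le3s/\gamma=as/4$. In particular, $T_k\setminus R$ is nonempty for every $k\le\ell$.

### Step 2. A backward greedy process

We construct sets $\varnothing=Y_\ell\subseteq Y_{\ell-1}\subseteq\dots\subseteq Y_0$, all disjoint from $S$. For $k=\ell-1,\dots,0$, proceed as follows.

Put $Z_k=A_k\cup Y_{k+1}$. Define a graph $G_k$ on $[U]$ in which distinct keys $y,z\notin R$ are adjacent if $Z_k+y+z\notin\mathcal K$. Keys of $R$ are isolated. Let $N_k[y]$ consist of $y$ and its neighbours. The set of **free** keys is
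$$F_k=\{y\notin Z_k: N_k[y]\cap T_k=\varnothing\}.$$
Free keys lie outside $S\cup Y_{k+1}$. A free key $y$ is **safe** if
$$P_{2\gamma}(Y_{k+1}+y)\ge e^{-2}P_{2\gamma}(Y_{k+1})\quad\text{and}\quad P_\gamma(Z_k+y)\ge e^{-2}P_\gamma(Z_k).$$
The other free keys are **unsafe**.

If there are at least $s$ safe keys, call $k$ **active**, choose a safe key $y$ uniformly at random, and set $Y_k=Y_{k+1}+y$. Otherwise set $Y_k=Y_{k+1}$.

For all $0\le k\le\ell$, we have
$$(A_k\cup Y_k)+x\in\mathcal K\quad\text{for all }x\in S\setminus R,\tag{2}$$
$$P_{2\gamma}(Y_k)\ge e^{-s-2|Y_k|},\qquad P_\gamma(A_k\cup Y_k)\ge e^{-3s-2|Y_k|}.\tag{3}$$
These statements hold for $k=\ell$, and removing $x_{k+1}$ from the prefix preserves them. Adding a safe key $y$ preserves (3) by definition. It preserves (2) for $x\in T_k\setminus R$ because $y$ is free. As $T_k\setminus R\ne\varnothing$, this also gives $Z_k+y\in\mathcal K$, which is (2) for $x\in A_k$.

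If $|Y_k|$ ever reached $as$, then (2) and (3) would make $Y_k$ an $s$-extension of $S$. Therefore, for every outcome and every $k<\ell$,
$$|Y_0|<as,\qquad P_{2\gamma}(Y_{k+1})\ge e^{-3as},\qquad P_\gamma(Z_k)\ge e^{-3as}.\tag{4}$$
Applying (2) at $k+1$ gives the property for which we run the process backwards:
$$x_{k+1}\text{ has no $G_k$-neighbour in }T_k.\tag{5}$$

### Step 3. Side information

Let $\Theta=(R,Y_0,\dots,Y_\ell)$ and $\mathcal H_k=(\Theta,x_1,\dots,x_k)$. Then $\mathcal H_k$ determines $Z_k$, $G_k$, and whether $k$ is active. Together with $T_k$, it determines $S$, $F_k$ and the safe keys. We claim that
$$I(\Theta;S,\mathbf x)=O(s\Lambda).\tag{6}$$

Apply (F1) with the following reference distribution. Choose $R$ and the set of active indices uniformly among the $e^{O(s\Lambda)}$ possibilities, and choose each added key uniformly from $[U]$. Given $(S,\mathbf x)$, a value of $\Theta$ with $j$ active indices has true probability at most $s^{-j}$. The log-likelihood ratio is thus at most $O(s\Lambda)+j\ln(U/s)$. Since $j<as$, this proves (6).

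Let $J_k$ be the number of keys of $T_k$ that have a $G_k$-neighbour in $T_k$. By (5),
$$H(x_{k+1}\mid S,\mathcal H_k)\le\mathbb E\ln(n-k-J_k)\le\ln(n-k)-\mathbb EJ_k/n.$$
Summed over $k<\ell$, the left side equals $H(\mathbf x\mid S,\Theta)$. By (1) and (6), this is at least $\ln(n)_\ell-O(s\Lambda)$. Hence
$$\frac1\ell\sum_{k<\ell}\mathbb EJ_k=O(s\Lambda).\tag{7}$$

Finally, define
$$m_k(y)=\Pr[y\in T_k\mid\mathcal H_k],\qquad\varphi_k=\mathbb E\,m_k(F_k),\qquad\bar\varphi=\frac1\ell\sum_{k<\ell}\varphi_k.$$
If $m_k(y)>0$, then $y\notin Z_k$. So, in every outcome,
$$m_k(y)>0\quad\Longrightarrow\quad y\in F_k\ \text{ or }\ N_k[y]\cap T_k\ne\varnothing.\tag{8}$$

### Step 4. The entropy of the prefix

**Claim 8.** For every $k<\ell$,
$$H(x_1,\dots,x_k\mid\Theta)+\mathbb E\Psi(m_k)\le n\ln\frac Un+\ln(n)_k+\frac{2\ell}{n-\ell}\,\bar\varphi.$$

*Proof.* Fix $j<\ell$ and condition on a value of $\mathcal H_j$. Let $r=n-j$, let $\nu$ be the law of $x_{j+1}$, and let $\beta(y)=\Pr[y\in F_j]$. By (8), whenever $m_j(y)>0$,
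$$m_j(N_j[y])=\mathbb E\,|N_j[y]\cap T_j|\ge1-\beta(y).\tag{9}$$
Since $m_j=\nu+\mathbb E\,m_{j+1}$, we have
$$\Psi(m_j)-\mathbb E\Psi(m_{j+1})=\sum_y\nu(y)\ln\frac1{m_j(y)}+\mathbb E\sum_ym_{j+1}(y)\ln\frac{m_{j+1}(y)}{m_j(y)}.$$

By (5), $m_{j+1}$ vanishes on $N_j[x_{j+1}]$. Outside this set, apply $u\ln(u/v)\ge u-v$. The total masses of $m_{j+1}$ and $m_j$ are $r-1$ and $r$. So the last sum over $y$ is at least
$$(r-1)-\big(r-m_j(N_j[x_{j+1}])\big)\ge-\beta(x_{j+1}),$$
where we used (9). By Gibbs' inequality and the bound $e^\beta\le1+2\beta$ on $[0,1]$,
$$\begin{aligned}\Psi(m_j)-\mathbb E\Psi(m_{j+1})&\ge\sum_y\nu(y)\ln\frac1{m_j(y)e^{\beta(y)}}\\&\ge H(\nu)-\ln\sum_ym_j(y)e^{\beta(y)}\\&\ge H(\nu)-\ln r-\frac2r\sum_ym_j(y)\beta(y).\end{aligned}$$

Averaging over $\mathcal H_j$ gives
$$H(x_{j+1}\mid\mathcal H_j)\le\mathbb E\Psi(m_j)-\mathbb E\Psi(m_{j+1})+\ln(n-j)+\frac{2\varphi_j}{n-j}.$$
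Sum over $j<k$. Since $m_0$ has total mass $n$, concavity gives $\Psi(m_0)\le n\ln(U/n)$, and the claim follows. ∎

### Step 5. The entropy of the rest

**Claim 9.** For every $k<\ell$,
$$H(T_k\mid\mathcal H_k)\le\mathbb E\Psi(m_k)-\tfrac12\varphi_k+\mathbb EJ_k+2n\Pr[k\text{ is active}]+O(s\Lambda).$$

*Proof.* We prove the inequality conditioned on each value of $\mathcal H_k$. Write $T,m,F,N$ for $T_k,m_k,F_k,N_k$.

If $k$ is active, Lemma 6 gives $H(T)\le\Psi(m)+n$. This suffices because $m(F)\le n$. So suppose $k$ is inactive, which means there are fewer than $s$ safe keys.

Let the keys of $T$ arrive as in Lemma 6. We construct an observer that discards a key when one of its neighbours arrives. Unsafe keys have no neighbour in $T$, so we also design tests that discard them quickly.

**Samples.** Let $h=\lceil2\Lambda\rceil$ and $\rho=1-e^{-1/8}$, and note that $\rho>2\gamma$. For $1\le j\le2h$, *window $j$* is the time interval $((j-1)/8,\,j/8]$. Regard the keys of $A_k$ as having arrived before window $1$.

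Draw sets $\zeta_j\sim[U]^{(\rho)}$, independent of each other and of $(T,t)$. Let $S_j$ consist of the keys that arrive in window $j$, together with the previously arrived keys that lie in $\zeta_j$.

Given $T$ and the history before window $j$, memorylessness shows that each key of $S$ lies in $S_j$ independently with probability $\rho$. Thus, given $T$, the sets $S_j$ are independent copies of $S^{(\rho)}$. Moreover, $S_j,S_{j+1},\dots$ are independent of the arrivals before window $j$.

**Tests.** Consider the two pairs
$$(Z,p)=(Y_{k+1},2\gamma)\qquad\text{and}\qquad(Z,p)=(Z_k,\gamma).$$
For each pair and each $j$, apply Lemma 7(b) with fresh randomness to the sample $S_j$ and the complex $\{B\subseteq S:Z\cup B\in\mathcal K\}$. By (4), we may take $L=3as$. We obtain a mask $\Xi_j$ and a set $B_j=S_j\cap\Xi_j$, suppressing the pair in the notation. For every key $y$,
$$\Pr\big[(Z\cup B_j)+y\in\mathcal K\ \big|\ T\big]=P_p(Z+y)/P_p(Z).\tag{10}$$

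Let $\Gamma_0$ consist of all the sets $\zeta_j$ and all $4h$ masks. The reference distributions in Lemma 7(b) do not depend on $S$. So (F1) and the chain rule give
$$I(\Gamma_0;T,t)=O(hs)=O(s\Lambda).\tag{11}$$

For $1\le i\le h$, *round $i$* takes place at time $i/4$. It **rejects** $y$ if, for at least one of the two pairs,
$$(Z\cup B_j)+y\notin\mathcal K\quad\text{for both }j=2i-1\text{ and }j=2i.$$
This can be decided from $\Gamma_0$ and the arrivals up to time $i/4$. Given $T$, the tests have two properties.

*(i) Unsafe keys are rejected quickly.* By (10), each round independently rejects a given unsafe key with probability at least $(1-e^{-2})^2>1/2$. So its time of first rejection, counted as $0$ if there is none, has expectation at most $2\cdot\frac14=\frac12$. The expected number of unsafe keys that are never rejected is at most $U2^{-h}\le s$.

*(ii) Few keys of $T$ are rejected before they arrive.* For this to happen to $x$ in round $i$, we need $t_x>(i-1)/4$. That event is independent of the sets $B_j$ used in round $i$. For each pair, the two sets used are independent, so the probability that $x$ fails against both is the square of its probability of failing against one. By Lemma 7(a), the expected number of such keys is at most
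$$\sum_{i\ge1}e^{-(i-1)/4}\cdot2\cdot\frac{3as}{2\gamma^2}=O(s).$$

**The advice.** Let $X$ consist of the safe keys, the unsafe keys that are never rejected, and the keys of $T$ rejected before they arrive. Then $\mathbb E|X|=O(s)$.

Let $V$ be the vertex set of a maximal matching in $G_k[T]$, chosen as a function of $T$. The matching edges are disjoint, so
$$e^{-3as}\le P_\gamma(Z_k)\le(1-\gamma^2)^{|V|/2}.$$
Hence $|V|=O(s)$. Put $N[V]=\bigcup_{v\in V}N[v]$. Every edge of $G_k[T]$ meets $V$. Therefore $T\cap N[V]$ is exactly the set of $J_k$ keys of $T$ that have a neighbour in $T$.

Set
$$\Gamma=(\Gamma_0,V,X),\qquad W=N[V]\cup X.$$
By (11) and (F2),
$$I(\Gamma;T,t)\le I(\Gamma_0;T,t)+H(V)+H(X)=O(s\Lambda).\tag{12}$$

The observer discards $y\notin W$ as soon as a neighbour of $y$ arrives from $T$ or a round rejects $y$. A key of $T\setminus W$ has no neighbour in $T$ and is not rejected before it arrives. So Lemma 6 applies. It remains to bound its last two terms.

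**Keys in $W$.** The set $T\cap N[V]$ is determined by $T$, so the arrival times of its keys have conditional mean $1$. For keys in $X$, use $t_x\le\Lambda+(t_x-\Lambda)_+$. This gives
$$\mathbb E\sum_{x\in T\cap W}t_x\le\mathbb EJ_k+\Lambda\,\mathbb E|X|+ne^{-\Lambda}=\mathbb EJ_k+O(s\Lambda).\tag{13}$$

**Keys outside $W$.** Fix $T$ and a key $y$ with $m(y)>0$. We claim that
$$\mathbb E\big[(\tau_y-1)\mathbf 1_{y\notin W}\mid T\big]\le\Pr[y\in X\mid T]-\tfrac12\mathbf 1_{y\in F}.\tag{14}$$
If $y\in N[V]$, the left side is $0$ and $y\notin F$, so (14) holds. Otherwise the left side equals
$$\mathbb E[\tau_y\mathbf 1_{y\notin X}\mid T]-1+\Pr[y\in X\mid T].$$
We bound the expectation in this expression in three cases.

- If $y\notin F$, then (8) gives some $x\in N[y]\cap T$. We have $\tau_y\le t_x$, so the expectation is at most $1$.
- If $y$ is unsafe, the expectation is at most $1/2$ by (i).
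- If $y$ is safe, then $y\in X$, and the expectation is $0$.

This proves (14). Multiply it by $m(y)\le1$, sum over $y$, and average over $T$:
$$\mathbb E\sum_{y\notin W}m(y)(\tau_y-1)\le\mathbb E|X|-\tfrac12\mathbb E\,m(F).\tag{15}$$
Substituting (12), (13) and (15) into Lemma 6 proves the claim. ∎

### Step 6. Conclusion

For every $k<\ell$,
$$H(S)+H(x_1,\dots,x_k\mid S)\le I(\Theta;S,\mathbf x)+H(x_1,\dots,x_k\mid\Theta)+H(T_k\mid\mathcal H_k).$$
Apply (1), (6) and Claims 8 and 9. The terms $\ln(n)_k$ and $\mathbb E\Psi(m_k)$ cancel, leaving
$$H(S)\le n\ln\frac Un+\frac{2\ell}{n-\ell}\bar\varphi-\frac12\varphi_k+\mathbb EJ_k+2n\Pr[k\text{ is active}]+O(s\Lambda).$$

Now average over $0\le k<\ell$.

- The two terms involving $\varphi$ contribute at most $(\frac2{79}-\frac12)\bar\varphi\le0$.
- The term $\mathbb EJ_k$ contributes $O(s\Lambda)$, by (7).
- Fewer than $as$ indices are active, so they contribute at most $2n\cdot as/\ell=O(s)$.

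Hence $H(S)\le n\ln(U/n)+O(s\Lambda)$. This proves Theorem 4, and with it Theorem 1. ∎

## 6. Proof of Corollary 2

The lower bounds follow from Theorem 1. The upper bounds come from the construction of [KW24], whose calculation we include for completeness.

Let $d=\lfloor n/(2eq)\rfloor$. A uniformly random function $[U]\to[n+d]$ is injective on a given $n$-set with probability
$$p=\frac{(n+d)!}{d!\,(n+d)^n}\ge e^{-n}\,\frac{((n+d)/e)^d}{d!}\ge e^{-n}(2q)^d.$$
By a union bound, some fixed list of $O(p^{-1}n\ln U)$ functions contains an injective one for every $n$-set. Store the index of such a function, together with an array of $n+d$ values. The total space is at most
$$nb+n\log e-\Big\lfloor\frac n{2e\cdot2^b}\Big\rfloor+O(\log n+\log\log U).$$
This gives the upper bounds in both parts. If $b\le(1-\varepsilon)\log n$, it saves $\Omega(n^\varepsilon)$ bits, which proves the last sentence of part 2. ∎
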